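# Proof of the Brundan–Ellis conjectures on super Kac–Moody 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Nondegeneracy Conjecture and the Decategorification Conjecture of Brundan and Ellis in all types. Thus every super Kac–Moody 2-category has the expected diagram basis and, in the graded setting, categorifies the quantum covering group. The basis theorem needs neither symmetrizability nor homogeneous parameters, and the categorification theorem does not need bar-consistency.

## 1. Introduction

Brundan and Savage [BS] build the first half of a bridge from the representation theory of $\mathrm Q(n)$ and the spin symmetric groups to the super Kac–Moody 2-category $\mathfrak U$ of Brundan and Ellis [BE]. This 2-category is defined by generators and relations. Two conjectures in [BE] predict its size and what it categorifies. We prove both. The notation is recalled in §2 and §8.

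**Theorem A (Nondegeneracy Conjecture).** *For every super Cartan matrix, every ground ring and every choice of parameters allowed in* [BE]*, each space $\operatorname{Hom}_{\mathfrak U}(X1_\lambda,Y1_\lambda)$ is free over the bubble algebra $\mathrm{SYM}$, with basis the dotted reduced matchings from $X$ to $Y$.*

**Theorem B (Decategorification Conjecture).** *Suppose that the ground ring is a field, the Cartan matrix is symmetrizable, and the parameters are homogeneous. Then the canonical homomorphism $\gamma$, from the integral idempotented quantum covering group to the graded Grothendieck ring of $\mathfrak U$, is an isomorphism.*

The proof also shows that Abelian categorifications detect all of $\mathfrak U$.

**Theorem C.** *In finite rank, over an algebraically closed field of characteristic $\ne2$, a 2-morphism that vanishes in every finite 2-representation is zero.*

**Previous results.** Without odd vertices, Theorems A and B are due to Khovanov and Lauda [KL] for $\mathfrak{sl}_n$, and to Webster [W] for symmetrizable matrices with homogeneous parameters.

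For a single odd vertex, Ellis and Lauda [EL] determined the Grothendieck ring. The basis theorem in that case is due to Dupont, Ebert and Lauda [DEL] and to Brundan and Kleshchev [BK].

In higher rank, half of the covering group and its highest weight modules were categorified in [HW, KKO1, KKO2]; see [LS] for recent work on the cyclotomic quotients. Brundan and Ellis proved that the dotted matchings span, that $\gamma$ is surjective, and that Theorem A implies Theorem B for bar-consistent data. In September 2026 the basis theorem was still recorded as conjectural outside rank one [BaS, §1.4.1].

**Method.** Following the strategy of [W, BSW], we let $\mathfrak U$ act on a tensor product of a highest and a lowest weight category with disjoint spectra. Odd vertices cause two new difficulties. The spectrum of an odd dot is symmetric, so an odd fundamental weight cannot be deformed away from $0$. Also, odd bubbles vanish on every simple object. We therefore keep one tensor factor nilpotent and deform it over an exterior algebra.

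The main tool is a reformulation of the inversion relation in terms of lattices over a polynomial ring (§3). The linear data have the shape of the triangles in bow varieties [NT]. This tool gives the cyclotomic 2-representations (§5), their tensor products (§6), and a proof of linear independence that uses no grading (§7).

## 2. Definitions and quoted results

### 2.1. The 2-category

Let $I$ be a set with a parity function $|i|\in\{0,1\}$. Let $\Bbbk$ be a supercommutative ring, with $2$ invertible if some $i$ is odd. Let $(-d_{ij})$ be a generalized Cartan matrix with $d_{ij}$ even whenever $i$ is odd; note that $d_{ii}=-2$. Fix linearly independent simple roots $\alpha_i$ and coroots $h_i$, with weight lattice $P$.

The parameters are polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$ with even coefficients, involving only even powers of $x$ if $i$ is odd. We have $Q_{ii}=0$, and $Q_{ij}=t_{ij}$ if $d_{ij}=0$. Otherwise
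$$Q_{ij}=t_{ij}x^{d_{ij}}+t_{ji}y^{d_{ji}}+\sum_{0<p<d_{ij},\ 0<q<d_{ji}}s_{ij}^{pq}x^py^q .$$
The $t_{ij}$ are units.

The quiver Hecke superalgebra $R_n$ is generated by idempotents $e(\nu)$ for $\nu\in I^n$, dots $x_k$, and crossings $\tau_k$. A dot on a strand labelled $i$ has parity $|i|$. A crossing of strands labelled $i,j$ has parity $|i||j|$ and swaps the labels. Generators on disjoint sets of strands supercommute. On $e(\nu)$ with $(\nu_k,\nu_{k+1})=(i,j)$, the remaining relations are
$$\tau_kx_k-(-1)^{|i||j|}x_{k+1}\tau_k=x_k\tau_k-(-1)^{|i||j|}\tau_kx_{k+1}=\delta_{ij},\tag{R1}$$
$$\tau_k^2=Q_{ij}(x_k,x_{k+1}),\tag{R2}$$
$$\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}=C.\tag{R3}$$
Here $C=0$ unless $\nu_{k+2}=i\ne j$. In that case $C$ is obtained from $Q_{ij}$ by replacing $x^py^q$ with $\sum_{r+s=p-1}(-1)^{|i|(|j|+s)}x_k^rx_{k+1}^qx_{k+2}^s$.

Reversing products, without signs, defines an anti-involution $*$ fixing the generators. Let $\mathrm{Pol}=\bigoplus_\nu\mathrm{Pol}_\nu$ be the skew polynomial algebra on the dots and idempotents. By [KKT, §3], $R_n$ is free over $\mathrm{Pol}$ on elements $\tau_w$, for $w\in S_n$, given by chosen reduced words. We use this throughout.

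The 2-supercategory $\mathfrak U$ has objects $P$ and generating 1-morphisms $E_i1_\lambda$ and $F_i1_\lambda$, of weights $\pm\alpha_i$. Its generating 2-morphisms are $x:E_i\to E_i$ and $\tau:E_iE_j\to E_jE_i$, satisfying (R1)–(R3), together with an even unit $\eta:1\to F_iE_i$ and counit $\varepsilon:E_iF_i\to1$ of an adjunction. Let
$$\sigma=(F_iE_j\varepsilon)(F_i\tau F_i)(\eta E_jF_i):E_jF_i\to F_iE_j$$
be the mate of $\tau$. When $i=j$, put $a=(-1)^{|i|}xF_i$ and $b=F_ix$. Taking the mate of (R1) gives
$$b\sigma-\sigma a=\eta\varepsilon.\tag{1}$$

Finally there are the *inversion relations*. For $i\ne j$, the map $\sigma$ is invertible. For $i=j$ and $h=\langle h_i,\lambda\rangle$, the following map is invertible:
$$\rho_h=\begin{cases}(\sigma,\varepsilon,\varepsilon a,\dots,\varepsilon a^{h-1})^{T}:E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus h}&h\ge0,\\ (\sigma,\eta,b\eta,\dots,b^{-h-1}\eta):E_iF_i1_\lambda\oplus1_\lambda^{\oplus(-h)}\to F_iE_i1_\lambda&h\le0.\end{cases}$$

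### 2.2. Bubbles and the spanning set

If $h>0$, define $\eta'$ by $\sigma\eta'=0$ and $\varepsilon a^n\eta'=\delta_{n,h-1}$ for $0\le n<h$. If $h<0$, define $\varepsilon'$ by $\varepsilon'\sigma=0$ and $\varepsilon'b^n\eta=\delta_{n,-h-1}$ for $0\le n<-h$. For $r\ge1$ put
$$o_{i,r}=\begin{cases}\varepsilon a^{h-1+r}\eta'&h>0,\\-\varepsilon a^{r-1}\sigma^{-1}\eta&h=0,\\ \varepsilon'b^{-h-1+r}\eta&h<0.\end{cases}\tag{2}$$
This endomorphism of $1_\lambda$ has parity $r|i|$. Up to units, these are the clockwise ($h\ge0$) or counterclockwise ($h<0$) bubbles of [BE].

The algebra $\mathrm{SYM}$ of [BE] is the free supercommutative algebra on the following symbols: $o_{i,r}$ for $i$ even, and $o_{i,2r}$ and $o_{i,1}$ for $i$ odd. For odd $i$, the generator $o_{i,1}$ is the *odd bubble*. The algebra $\mathrm{SYM}$ acts on 2-morphisms by placing bubbles on the right.

Let $X,Y$ be words in the $E_i$ and $F_i$. A *matching* pairs their letters by oriented labelled strings. For each matching choose a *reduced* diagram, meaning one with no loops, no self-crossings, and no two strings crossing twice. Also choose a marked point on each string. The *dotted reduced matchings* are obtained by putting any number of dots at the marked points.

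We quote three facts from [BE].

* **(F1)** $F_i$ is also left adjoint to $E_i$, with homogeneous, possibly odd, unit and counit.
* **(F2)** There is a Chevalley isomorphism from $\mathfrak U$ to its super-opposite, in which 2-morphisms are reversed. It negates weights, exchanges $E_i\leftrightarrow F_i$ and $\eta\leftrightarrow\varepsilon$, and sends $x$ to its mate.
* **(F3)** For any choices, the dotted reduced matchings span $\operatorname{Hom}(X1_\lambda,Y1_\lambda)$ over $\mathrm{SYM}$. This is proved by straightening, with induction on the number of crossings [BE, §8].

In that straightening, dots slide up to sign through crossings modulo diagrams with fewer crossings. They slide up to sign around cups and caps modulo an odd bubble times a diagram with fewer dots. Moving the marked points therefore changes the spanning set by a triangular matrix with diagonal entries $\pm1$. So we may choose the marked points as we please when proving Theorem A.

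### 2.3. Reductions

A linear dependence in $\mathfrak U$ follows from finitely many relations, so it suffices to prove Theorem A for finite $I$. The presentation commutes with base change. Hence it suffices to treat the universal parameter ring $\mathbb Z[t^{\pm1},s]$, with $\frac12$ adjoined if there is an odd vertex. This ring is a domain, and linear independence over it follows from linear independence over an algebraic closure of its fraction field.

**In §§3–7, $I$ is finite and $\Bbbk$ is an algebraically closed field of characteristic $\neq2$.**

A *finite 2-representation* is an action of $\mathfrak U$ by exact superfunctors, in which each weight category is a direct sum of categories of finite-dimensional right supermodules over finite-dimensional superalgebras. Homomorphisms of either parity commute with the algebra action without signs. We also allow left modules with this convention, regarding them as right modules over the ordinary opposite algebra. For exact functors, the five lemma shows that inversion relations need only be checked on simple objects.

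## 3. Triangles and lattices

A *triangle* $T$ consists of vector spaces $A,B,V$ and linear maps
$$a\in\operatorname{End}A,\quad b\in\operatorname{End}B,\quad\sigma:A\to B,\quad\varepsilon:A\to V,\quad\eta:V\to B$$
satisfying (1). The maps $\rho_h$ are defined as above for every $h\in\mathbb Z$.

Let $u$ be an ordinary commuting variable. Make $\tilde A=A\oplus V[u]$ a $\Bbbk[u]$-module by $u(p,v)=(ap,\ uv+\varepsilon p)$. For $v=\sum v_nu^n$ put
$$\partial(p,v)=\sigma p+\sum b^n\eta v_n\in B,\qquad\iota(p,v)=v+\varepsilon(u-a)^{-1}p\in V((u^{-1})).$$
Both maps are $\Bbbk[u]$-linear, where $u$ acts on $B$ by $b$. For $\partial$, this is exactly (1). Set
$$M=\ker\partial,\qquad\mathcal L=\iota(M).$$
Call $T$ *regular* if $\partial$ is surjective and $\iota|_M$ is injective. These two conditions are respectively equivalent to:

* **(T1)** $B=\operatorname{im}\sigma+\sum_n\operatorname{im}(b^n\eta)$;
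* **(T2)** $\ker\sigma\cap\ker\varepsilon$ contains no nonzero $a$-stable subspace.

**Lemma 3.1.** *The following are equivalent.*

1. *$\rho_h$ is bijective.*
2. *$T$ is regular and $V((u^{-1}))=\mathcal L\oplus u^{-h-1}V[[u^{-1}]]$.*
3. *$T$ is regular and $\mathcal L=g(u)V[u]$ for some $g\in u^{-h}\big(1+u^{-1}\operatorname{End}(V)[[u^{-1}]]\big)$.*

*In this case $g$ is unique. With $o_r$ defined by (2), the series $1+\sum_{r\ge1}o_ru^{-r}$ equals $u^hg$ if $h\ge0$, and equals $(u^hg)^{-1}$ if $h<0$.*

*Proof.* Consider
$$(\partial,\iota):\tilde A\to B\oplus V((u^{-1}))/u^{-h-1}V[[u^{-1}]].$$
Its second component reads off $v_n$ for every $n\ge\max(0,-h)$. Eliminating these coordinates leaves $\rho_h$. On the other hand, $(\partial,\iota)$ is bijective exactly when condition 2 holds. So conditions 1 and 2 are equivalent.

Given condition 2, let $g(u)v$ be the unique element of $\mathcal L$ in $u^{-h}v+u^{-h-1}V[[u^{-1}]]$. Subtracting leading terms shows that $\mathcal L=gV[u]$. The converse is immediate.

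If $h>0$, compute $g$ by applying $\iota$ to $(\eta'v,0)\in M$. If $h=0$, use $(-\sigma^{-1}\eta v,v)$.

If $h<0$, put $g'=\varepsilon'(u-b)^{-1}\eta=u^h(1+\sum o_ru^{-r})$. We have $\eta\varepsilon=\sigma(u-a)-(u-b)\sigma$ and $\varepsilon'\sigma=0$. Hence
$$g'\iota(p,v)\equiv\varepsilon'(u-b)^{-1}\partial(p,v)\pmod{V[u]}.$$
Thus $g'gV\subset V[u]$. Since $g'g=1+O(u^{-1})$, we get $g'g=1$. ∎

**Lemma 3.2.** *Let $T$ be a regular triangle of finite-dimensional supermodules and homogeneous homomorphisms, with $V$ simple. Then $h=(\dim A-\dim B)/\dim V$ is an integer and $\rho_h$ is bijective.*

*Proof.* Let $V_m$ be the space of $v\in V$ such that $\mathcal L$ meets $vu^m+u^{m-1}V[[u^{-1}]]$. Since $u\mathcal L\subset\mathcal L$, we have $V_m\subset V_{m+1}$. Explicitly,
$$V_m=\Big\{v:b^m\eta v\in\operatorname{im}\sigma+\sum_{n<m}\operatorname{im}b^n\eta\Big\}\quad(m\ge0),$$
$$V_m=\varepsilon a^{-m-1}\Big(\ker\sigma\cap\bigcap_{n<-m-1}\ker\varepsilon a^n\Big)\quad(m<0).$$
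So each $V_m$ is a sub-supermodule. By Cayley–Hamilton, $V_m=V$ for $m\gg0$ and $V_m=0$ for $m\ll0$. As $V$ is simple, there is a single jump, say at $m=-h$. This gives condition 2 of Lemma 3.1. Comparing dimensions in $\rho_h$ determines $h$. ∎

For a finite-dimensional triangle, $\mathcal L$ is a $\Bbbk[u]$-lattice in $V\otimes\Bbbk(u)$. It is determined by its localizations at the points $z\in\Bbbk$.

For $S\subset\Bbbk$, let $A_S$ and $B_S$ be the sums of the generalized eigenspaces of $a$ and $b$ with eigenvalues in $S$. The inclusion $A_S\to A$ and projection $B\to B_S$ define a triangle $T_S$ on $A_S,B_S,V$.

**Lemma 3.3.** *At $z\in S$, the localizations of $\operatorname{coker}\partial$, $\ker(\iota|_M)$ and $\mathcal L$ are the same for $T$ and $T_S$. At $z\notin S$, those of $T_S$ are $0$, $0$ and $V[u]_{(z)}$.*

*Proof.* The maps $\tilde A_S\to\tilde A$ and $B\to B_S$ are $\Bbbk[u]$-linear and compatible with $\partial$ and $\iota$. They become isomorphisms at $z\in S$. At $z\notin S$, both $A_S$ and $B_S$ localize to zero. ∎

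An object $V$ of weight $\lambda$ in a finite 2-representation gives a triangle $T_i(V)$ on $E_iF_iV,\ F_iE_iV,\ V$. Write $g_i(V)$ for its series $g$.

**Lemma 3.4.** *If $V$ is simple, then $g_i(V)$ is a scalar rational function. If moreover $i$ is odd, it is an even or an odd function of $u$.*

*Proof.* The even $o_{i,r}$ act by scalars. An odd supernatural endomorphism of the identity functor anticommutes with itself, so it has square zero. It therefore vanishes on $V$ by Schur's lemma. Now apply Lemma 3.1. ∎

## 4. Intertwiners

On $e(\nu)$ with $(\nu_k,\nu_{k+1})=(i,j)$, put
$$D_k=\delta_{ij}\frac{x_k+(-1)^{|i|}x_{k+1}}{x_k^2-x_{k+1}^2},\qquad\varphi_k=\tau_k-D_k .$$
Applying (R1) twice gives
$$\tau_kx_k^2-x_{k+1}^2\tau_k=x_k^2\tau_k-\tau_kx_{k+1}^2=\delta_{ij}\big(x_k+(-1)^{|i|}x_{k+1}\big).$$
So $\tau_k$ commutes with symmetric polynomials in $x_k^2,x_{k+1}^2$. Also $\varphi_kx_l^2=x_{s_k(l)}^2\varphi_k$ wherever $D_k$ is defined.

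Let $N$ be a finite-dimensional $R_n$-module over an extension field containing the eigenvalues of the $x_k^2$. Divide these eigenvalues into two disjoint sets, called *types* $0$ and $1$. Generalized eigenspaces give a decomposition $N=\bigoplus_{c\in\{0,1\}^n}N_c$.

If $c_k=c_{k+1}$, then $\tau_k$ preserves $N_c$. Otherwise it has the two components $D_k:N_c\to N_c$ and $\varphi_k:N_c\to N_{s_kc}$. Taking components of the defining relations gives, with the last line written on three adjacent strands,
$$\varphi_kx_l=(-1)^{|\varphi_k||x_l|}x_{s_k(l)}\varphi_k,\tag{I1}$$
$$\varphi_k^2=\Phi_{ij}(x_k,x_{k+1}),\tag{I2}$$
$$\varphi_1\varphi_2\tau_1=\tau_2\varphi_1\varphi_2\ \text{ on }N_{001},\qquad\varphi_2\varphi_1\tau_2=\tau_1\varphi_2\varphi_1\ \text{ on }N_{011}.\tag{I3}$$
The polynomial $C$ in (R3) does not contribute to (I3), because it preserves types. In (I2), $\Phi_{ij}=Q_{ij}-D^2$, that is,
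$$\Phi_{ij}(x,y)=\begin{cases}Q_{ij}(x,y)&i\ne j,\\-(x-y)^{-2}&i=j\text{ even},\\-(x^2+y^2)(x^2-y^2)^{-2}&i=j\text{ odd}.\end{cases}$$

We need two properties of $\Phi_{ij}$.

* For each $z\in\Bbbk$, the rational function $\Phi_{ij}(x,z)$ has degree $d_{ij}$.
* $\Phi_{ij}(0,y)$ is a nonzero multiple of $y^{d_{ji}}$. Hence, if the types are "zero" and "nonzero", every $\varphi_k$ is bijective.

## 5. Cyclotomic 2-representations with odd parameters

We use two families of homogeneous monic polynomials $\chi_i\in\Omega\otimes\Bbbk[x]$, where $x$ has parity $|i|$.

* **(N)** $\Omega$ is the exterior algebra on odd generators $\theta_i$, one for each odd $i$, and $\theta_i=0$ for even $i$. We take $\chi_i=x^{m_i}+\theta_ix^{m_i-1}$ with $m_i\ge1$.
* **(G)** $\Omega=\Bbbk$ and $\chi_i=\prod_{r=1}^L(x^{1+|i|}-z_{i,r})$ with all $z_{i,r}\ne0$.

In both cases the left ideal generated by $\chi_i$ is two-sided. In case (N) this follows from $\chi_ix=(x+2\theta_i)\chi_i$.

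Put $\chi(x_n)=\sum_\nu\chi_{\nu_n}(x_n)e(\nu)$. Let $R_n^\chi$ be the quotient of $R_n\otimes\Omega$ by the ideal generated by $\chi(x_n)$, with $R_0^\chi=\Omega$. Choose $\Lambda\in P$ with $\langle h_i,\Lambda\rangle=m_i:=\deg\chi_i$. A module supported on words of content $\beta$ is given weight $-\Lambda+\beta$.

**Proposition 5.1.** *Induction and restriction make the finite-dimensional left $R_n^\chi$-supermodules, for $n\ge0$, a finite 2-representation. All dots are nilpotent in case* (N) *and invertible in case* (G).

The resolution in Step 1 is that of Kang and Kashiwara [KK], used in the super setting in [KKO1]. We give a full proof because we need odd coefficients, inhomogeneous parameters, and the specific maps $\rho_h$.

*Proof.* Number the strands of $R_{n+1}$ from $0$ to $n$. Let $V$ be a finite-dimensional $R_n^\chi$-supermodule of content $\beta$. Induce it to $R_{n+1}\otimes\Omega$ in two ways:

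* $K_iV$ has a new strand labelled $i$ in position $0$, with $V$ on strands $1,\dots,n$;
* $K_i'V$ has the new strand in position $n$, with $V$ on strands $0,\dots,n-1$.

Both functors are exact. As $v$ runs over a basis of $V$, the two modules have respective bases
$$\tau_{k-1}\cdots\tau_0x_0^s\otimes v,\qquad\tau_k\cdots\tau_{n-1}x_n^s\otimes v\qquad(0\le k\le n,\ s\ge0).\tag{3}$$

Let $E_iV$ be the largest $R^\chi_{n+1}$-module quotient of $K_iV$. Let $F_i$ be restriction to the part with leftmost label $i$. It is right adjoint to induction.

An element $z$ on the new strands acts on an iterated induction by $r\otimes v\mapsto(-1)^{|z||v|}rz^*\otimes v$. This defines supernatural transformations satisfying (R1)–(R3). Write $\mathsf x$ for the dot on the new strand of $K_iV$, $K_i'V$ or $E_iV$. For both $K$ and $E$, the mate of the crossing is
$$\sigma(r\otimes v)=(-1)^{|\tau_0||v|}r\tau_0\otimes v.\tag{4}$$

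**Step 1: a presentation of $E_iV$.** Suppose that $G$ is a product of dots and crossings in which some $\tau_k$, with $0\le k<n$, does not occur. Then
$$\chi(x_n)G\otimes v=0\quad\text{in }K_iV.\tag{5}$$
Indeed, $G=\pm G'G''$ with $G'$ on strands $0,\dots,k$ and $G''$ on strands $k+1,\dots,n$. The element $\chi(x_n)G''$ then acts on $v$, and it acts as zero.

Put $w=\chi_i(x_n)\tau_{n-1}\cdots\tau_0$. For $r\in R_n\otimes\Omega$ on strands $1,\dots,n$, let $r'$ be the same element on strands $0,\dots,n-1$. Then
$$wr\otimes v=(-1)^{|w||r|}r'w\otimes v.$$
To see this, slide each generator through $w$. The correction terms from (R1) and (R3) vanish by (5). The sign in (R1) is the required sign. Relation (R3) has no sign, and the required sign for a $j,l$-crossing is $(-1)^{|j||l||i|(|j|+|l|)}=1$.

We therefore have a natural homomorphism
$$\Gamma_V:K_i'V\to K_iV,\qquad r\otimes v\mapsto(-1)^{|w||v|}rw\otimes v.$$
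Its image vanishes in $E_iV$. Conversely, by (5), $\chi(x_n)$ kills the basis vectors of $K_iV$ with $k<n$. It sends those with $k=n$ to $\pm\chi_i(x_n)x_n^s\tau_{n-1}\cdots\tau_0\otimes v$. These lie in $\operatorname{im}\Gamma_V$, because $\chi_ix^s$ is a left multiple of $\chi_i$. Hence $\operatorname{coker}\Gamma_V=E_iV$.

**Step 2: injectivity and dimensions.** Let $V$ be simple, so that every $\theta_j$ acts as zero. By (R1) and (5), $\Gamma_V$ commutes with $\mathsf x$ up to sign. Put $t=\mathsf x^2$. Then $\Gamma_V$ is a map between free $\Bbbk[t]$-modules of the same finite rank. We compute its determinant after extending scalars to $\Bbbk(t)$.

Filter the two modules by the index $k$ in (3), increasingly for $K_iV$ and decreasingly for $K_i'V$. The filtrations are stable under dots. On the $k$th subquotient, $x_k^2$ acts as $t$, and the other squared dots have eigenvalues in $\Bbbk$.

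Apply §4 with the types "in $\Bbbk$" and "equal to $t$". Both filtrations split according to the position of the eigenvalue $t$. Projecting (3) onto the corresponding summands gives bases
$$\xi_k(x^s\otimes v)=\varphi_{k-1}\cdots\varphi_0x_0^s\otimes v,\qquad\xi'_k(x^s\otimes v)=\varphi_k\cdots\varphi_{n-1}x_n^s\otimes v,$$
where $s\in\{0,1\}$. Both changes of basis are unitriangular. We regard $\xi_k$ and $\xi'_k$ as $\Bbbk(t)$-linear maps on $\Bbbk(x)\otimes V$, with $t=x^2$.

The map $\Gamma_V$ preserves types. So in $\Gamma_V(x_n^s\otimes v)$ we may replace each $\tau_l$ by $\varphi_l$. By (I1) and (I2), for $v\in e(\nu)V$,
$$\Gamma_V\xi_k'(x^s\otimes v)=\pm\,\xi_k\Big(\chi_i(x)\prod_{l>k}\Phi_{i\nu_l}(x,x_l)\cdot(x^s\otimes v)\Big).$$
Multiplication by a rational function of degree $d$ in $x$ has determinant of degree $d$ in $t$. Triangularizing the operator $x_l$ or $x_l^2$ that occurs in each factor, we see that the displayed block has nonzero determinant of degree $\big(m_i+\sum_{l>k}d_{i\nu_l}\big)\dim e(\nu)V$.

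Thus $\Gamma_V$ is injective, and for every word $\mu=(\mu_0,\dots,\mu_n)$,
$$\dim e(\mu)E_iV=\sum_{k:\ \mu_k=i}\Big(m_i+\sum_{l>k}d_{i\mu_l}\Big)\dim e(\mu_0,\dots,\widehat{\mu_k},\dots,\mu_n)V.\tag{6}$$

Since $K_i$ and $K_i'$ are exact, $\Gamma_V$ is injective for every finite-dimensional $V$. Hence $E_i$ is exact, and (6) holds for every such $V$. By induction on $n$, each $R_n^\chi$ is finite-dimensional.

Sum (6) over the words with $\mu_0=j$. The terms with $k\ge1$ add up to $\dim E_iF_jV$. Therefore
$$\dim E_iF_jV-\dim F_jE_iV=\delta_{ij}\langle h_i,-\Lambda+\beta\rangle\dim V.\tag{7}$$

**Step 3: inversion.** Write $\tilde\sigma$ and $\tilde\varepsilon$ for the structure maps of $K$. By (3) and (4), $\tilde\sigma$ is injective and
$$F_jK_iV=\tilde\sigma(K_iF_jV)\oplus\delta_{ij}\bigoplus_{s\ge0}x_0^s\otimes V.$$
For $i\ne j$ it follows that $\sigma$ is surjective, hence bijective by (7). For $i=j$ we obtain (T1).

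Now let $V$ be simple, and omit the subscript $i$. By Lemma 3.2 and (7), it remains to prove (T2). The map $\kappa:K'FV\to FK'V$, $r\otimes v\mapsto r\otimes v$, is injective. Its cokernel has a basis given by the $k=0$ terms of (3), so it is free over $\Bbbk[\mathsf x]$. By (4),
$$F\Gamma_V\circ\kappa=\tilde\sigma\circ\Gamma_{FV}.$$

Let $S\subset\ker\sigma\cap\ker\varepsilon$ be $\mathsf x$-stable, and let $\tilde S\subset KFV$ be its preimage. Since $\tilde\varepsilon\tilde S=0$, relation (1) shows that $\tilde\sigma\tilde S$ is $\mathsf x$-stable. Since $\sigma S=0$, it lies in the image of $F\Gamma_V$.

Its preimage $S'\subset FK'V$ is $\mathsf x$-stable and contains $\operatorname{im}\kappa$. As $F\Gamma_V$ and $\tilde\sigma$ are injective, $S'/\operatorname{im}\kappa\cong S$. This is a finite-dimensional submodule of a free $\Bbbk[\mathsf x]$-module, so $S=0$.

**Step 4: spectra.** Decompose a module by the types "zero" and "nonzero". The intertwiners are bijective, so the set of type words that occur is stable under permutations. The last dot is nilpotent in case (N) and invertible in case (G). The same therefore holds for all dots. ∎

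We will use two particular objects.

In case (G), call the 2-representation $\mathcal C^1$, and let $V^1=\Bbbk$ be its lowest weight object. Its triangle has $A=0$ and $B=\Bbbk[x]/(\chi_i)$. Thus
$$g_i(V^1)=\prod_{r=1}^L(u^{1+|i|}-z_{i,r}).\tag{8}$$

In case (N), consider the regular module $\Omega$ in the lowest weight. Let $\vartheta_i$ be right multiplication by $\theta_i$. Then $b^{m_i}\eta=-b^{m_i-1}\eta\vartheta_i$ and $b^{m_i+1}\eta=0$.

Apply (F2) and linear duality. This gives a finite 2-representation $\mathcal C^0$ with nilpotent dots, and an object $V^0=\Omega^*$ of weight $\Lambda$. On this object, $\varepsilon a^{m_i}=\pm\vartheta_i\varepsilon a^{m_i-1}$ and $\varepsilon a^{m_i+1}=0$, where $\vartheta_i$ now denotes the transpose. By Lemma 3.1,
$$g_i(V^0)=u^{-m_i}(1\pm\vartheta_iu^{-1}).\tag{9}$$
The products $\vartheta_S=\prod_{i\in S}\vartheta_i$, over sets $S$ of odd vertices, are linearly independent operators on $V^0$.

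## 6. Tensor products

Let $\mathcal C^0$ and $\mathcal C^1$ be any finite 2-representations with nilpotent and invertible dots, respectively. Let $\mathcal C$ be the direct sum of the supermodule categories over the tensor products of their underlying superalgebras, graded by total weight.

Exact functors between these module categories are given by bimodules. So the two actions extend to actions $E_i^0,F_i^0$ and $E_i^1,F_i^1$ on $\mathcal C$. They commute through canonical even isomorphisms $\mathsf s$.

Choose $\operatorname{par}:P\to\mathbb Z/2$ with $\operatorname{par}(\mu+\alpha_i)=\operatorname{par}(\mu)+|i|$. On the part of $\mathcal C$ whose first weight is $\mu$, multiply every odd 2-morphism of the second action by $(-1)^{\operatorname{par}(\mu)}$. This preserves all relations of that action. Write $x$ for the dot of the first action and $y$ for the modified dot of the second.

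**Proposition 6.1.** *The category $\mathcal C$ is a finite 2-representation with $E_i=E_i^0\oplus E_i^1$, $F_i=F_i^0\oplus F_i^1$, the direct sum adjunction, and dot $x\oplus y$. If $W^0\in\mathcal C^0$ is any weight object and $W^1\in\mathcal C^1$ is simple, then*
$$g_i(W^0\otimes W^1)=g_i(W^0)\,g_i(W^1).\tag{10}$$

*Proof.* **Step 1: the crossing.** On two strands of the same type, use the given crossing. On strands of different types, put $\tau=\varphi+D$, with $D$ as in §4. Here $\varphi$ is defined by
$$\varphi_+=\mathsf s\circ y^{|i||j|}:E_i^0E_j^1\to E_j^1E_i^0,\qquad\varphi_-=\Phi_{ij}(x,y)\circ\varphi_+^{-1}:E_j^1E_i^0\to E_i^0E_j^1.$$
The rational functions make sense because $x$ is nilpotent and $y$ is invertible.

We first check (I1) and (I3) for $\varphi_+$. The 2-morphisms of the first action pass through $\mathsf s$ without sign. A 2-morphism $f$ of the second action passes an $E_i^0$-strand with sign $(-1)^{|i||f|}$. These facts and the super interchange law give (I1).

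For (I3), let the labels be $i,j,k$, and put $\zeta=(-1)^{|i||j||k|}$. On type $001$,
$$\varphi_1\varphi_2=\zeta\,\mathsf s_1\mathsf s_2\,y^{|k|(|i|+|j|)}.$$
This expression is symmetric in $i,j$. The power of $y$ commutes with $\tau_1$, since the exponent is even whenever $\tau_1$ is odd. This proves the first identity.

On type $011$,
$$\varphi_2\varphi_1=\mathsf s_2\mathsf s_1\,y_3^{|i||k|}y_2^{|i||j|},\qquad\tau_1\mathsf s_2\mathsf s_1=\zeta\,\mathsf s_2\mathsf s_1\tau_2.$$
So the second identity reduces to
$$\tau_2\,y_3^{|i||k|}y_2^{|i||j|}=\zeta\,y_3^{|i||j|}y_2^{|i||k|}\,\tau_2 .$$
If both exponents vanish, this is trivial. If exactly one is nonzero, then $j\ne k$ and $|j||k|=0$, and it is (R1). If $i,j,k$ are all odd, then (R1) gives
$$\tau_2y_3y_2=(\delta_{jk}-y_2\tau_2)y_2=y_2y_3\tau_2=-y_3y_2\tau_2,$$
as required.

**Step 2: relations (R1)–(R3).** Fix an object $W$ and integers $m\le n\le3$. Let $N$ be the sum of all $E^{c_1}_{\nu_1}\cdots E^{c_n}_{\nu_n}W$ for which $c$ has exactly $m$ zeros. Its part of type $c_0=0^m1^{n-m}$ is an $R_m\otimes R_{n-m}$-module. Let $N'$ be the induced $R_n$-module.

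The filtration of $N'$ by shuffles shows that $N'_{c_0}=N_{c_0}$. The intertwiners on $N'$ are bijective by §4. Since $n\le3$, each type word is reached from $c_0$ by a unique sequence of moves $01\to10$. Extend the identification $N'_{c_0}=N_{c_0}$ along these moves, using the intertwiners on $N'$ and $\varphi_+$ on $N$.

The resulting linear isomorphism $N'\cong N$ respects:

* the dots, and hence the $D_k$, by (I1);
* crossings of equal types, by (I3);
* the reverse intertwiners, by (I2) and the definition of $\varphi_-$.

So it respects all $x_k$ and $\tau_k$. The relations hold on $N'$, and therefore on $N$.

**Step 3: mixed components of $\sigma$.** On each summand of $\mathcal C$, the map $\varphi_\pm$ is $\mathsf s^{\pm1}$ composed with an expression $cy^r+xf$. Here $c\in\Bbbk^\times$, and $f$ is polynomial in $x$ and $y^{\pm1}$.

Its mate has the same form, with one of the two dots replaced by its mate and possible sign changes in the monomials. The two dots supercommute, the first is nilpotent, and the second is invertible. Hence the components
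$$E_j^0F_i^1\to F_i^1E_j^0,\qquad E_j^1F_i^0\to F_i^0E_j^1\tag{11}$$
of $\sigma$ are invertible. For $i\ne j$ we have $D=0$. Then $\sigma$ is the direct sum of (11) and the two given maps $\sigma$, so it is invertible.

**Step 4: the case $i=j$.** Let $W=W^0\otimes W^1$ with $W^1$ simple, and let $T$ be its triangle. Put $g^0=g_i(W^0)\otimes1$ and $g^1=g_i(W^1)$.

The mates of the $D$-terms change the type of the $E$-strand. They therefore disappear in both $T_{\{0\}}$ and $T_{\Bbbk^\times}$.

Thus $T_{\{0\}}$ is $T_i(W^0)\otimes W^1$, with the first isomorphism in (11) added as a direct summand of $\sigma$. The maps $\varepsilon$ and $\eta$ have no components on this summand, so it affects neither regularity nor the lattice. Hence $T_{\{0\}}$ is regular with lattice $g^0W[u]$.

Likewise, after discarding the second isomorphism in (11), $T_{\Bbbk^\times}$ is a sum of copies of $T_i(W^1)$, indexed by a homogeneous basis of $W^0$. If $i$ is odd, $(a,b,\sigma)$ is replaced by $(-a,-b,-\sigma)$ in some of the copies. The substitution $(p,v(u))\mapsto(-p,v(-u))$ shows that this preserves regularity and changes the lattice by $u\mapsto-u$. By Lemma 3.4, the lattice is unchanged. Hence $T_{\Bbbk^\times}$ is regular with lattice $g^1W[u]$.

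Now apply Lemma 3.3. It shows that $T$ is regular. It also shows that the scalar $g^1$ is a unit at $0$, and that $g^0W[u]$ agrees with $W[u]$ away from $0$. So the lattice of $T$ agrees with $g^0g^1W[u]$ at every point, and the two are equal. Lemma 3.1 gives the inversion relation on $W$, for the total weight, together with (10).

Every simple object of $\mathcal C$ is a summand of a tensor product of two simple objects. So the inversion relation holds on all of $\mathcal C$. ∎

## 7. Proof of Theorems A and C

Let $\overline{\mathfrak U}$ be the quotient of $\mathfrak U$ by the 2-morphisms that vanish in all finite 2-representations. We show that the dotted reduced matchings are independent over $\mathrm{SYM}$ in $\overline{\mathfrak U}$. By (F3) and §2.3, this proves both theorems. All Hom spaces in this section are taken in $\overline{\mathfrak U}$.

**Lemma 7.1.** *For $\nu\in I^n$, the map $\mathrm{Pol}_\nu\otimes\mathrm{SYM}\to\operatorname{End}(E_\nu1_\lambda)$ is injective.*

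*Proof.* Put $\bar x_k=x_k^{1+|\nu_k|}$. Write an element of the kernel as
$$f=\sum_{J,S}f_{J,S}\ x_J\prod_{i\in S}o_{i,1}.$$
Here $J$ is a set of odd strands, $x_J$ is the product of their dots, and $S$ is a set of odd vertices. Each $f_{J,S}$ is a polynomial in the $\bar x_k$ and the even bubble generators.

Take $L$ large and choose nonzero $z_{i,r}$. Put $m_i=\langle h_i,\lambda\rangle+(1+|i|)L\ge1$ in case (N). Choose the weights so that the object $V=V^0\otimes V^1$ from §5 has weight $\lambda$. By (8)–(10),
$$u^{\langle h_i,\lambda\rangle}g_i(V)=(1\pm\vartheta_iu^{-1})\prod_{r=1}^L\big(1-z_{i,r}u^{-1-|i|}\big).$$
By Lemma 3.1, the odd bubbles act on $V$ as $\pm\vartheta_i$. The even bubble generators labelled $i$ act, up to fixed signs, as symmetric functions of the $z_{i,r}$. These are the elementary ones if $\langle h_i,\lambda\rangle\ge0$, and the complete ones otherwise.

Let $N$ be the $R_n$-module induced from
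$$\mathrm{Pol}_\nu/(\bar x_k-z_{\nu_k,k}:1\le k\le n).$$
It has a $\mathrm{Pol}$-filtration with $n!$ subquotients. For generic $z$, the squared dots act on these by distinct tuples of scalars, so the filtration splits. Each subquotient is killed by the element $\chi(x_n)$ of case (G). Hence $N$ is a quotient of $E_\nu V^1=R_n^\chi e(\nu)$. The vectors $x_J\otimes1$ are linearly independent in $N$.

Apply $f$ to $v\otimes e(\nu)\in V^0\otimes E_\nu V^1$, for arbitrary $v\in V^0$, and project to $V^0\otimes N$. Independence of the $x_J\otimes 1$, and then of the $\vartheta_S$, shows that every $f_{J,S}$ vanishes at the values just described.

For each $i$, the variables $z_{i,1},\dots,z_{i,n}$ and the first $L-n$ elementary, or complete, symmetric functions of $z_{i,1},\dots,z_{i,L}$ are algebraically independent. As $L$ is large and $z$ is generic, every $f_{J,S}$ is zero. ∎

**Lemma 7.2.** *The homomorphism $R_n\otimes\mathrm{SYM}\to\bigoplus_{\mu,\nu}\operatorname{Hom}(E_\mu1_\lambda,E_\nu1_\lambda)$ is injective.*

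*Proof.* Invert the nonzero symmetric polynomials in $x_1^2,\dots,x_n^2$. They are central and are not zero divisors. The localized algebra contains the field $\mathbb F=\Bbbk(x_1^2,\dots,x_n^2)$, and it equals
$$\bigoplus_{w\in S_n}\varphi_w\,\mathrm{Pol}_{\rm loc}\otimes\mathrm{SYM}.$$
Each $\varphi_w$ is invertible, since $\varphi_k^2=\Phi$ as in §4.

On the $w$th summand, the left and right actions of $\mathbb F$ differ by $w$. So every two-sided ideal is the sum of its intersections with these summands. Multiplying by $\varphi_w^{-1}$ and clearing denominators, we see that every nonzero ideal of $R_n\otimes\mathrm{SYM}$ meets some $\mathrm{Pol}_\nu\otimes\mathrm{SYM}$ nontrivially. Now apply Lemma 7.1. ∎

*Proof of Theorems A and C.* By (F1), we may bend the bottom endpoints of a diagram up on the left. This takes a system of dotted reduced matchings to another such system, up to signs. So it suffices to treat
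$$H(Y)=\operatorname{Hom}(1_\lambda,Y1_\lambda)$$
for a word $Y$ of weight zero.

Let $\nu\in I^n$ list the labels of the letters $E$ in $Y$. Each string has exactly one $E$-endpoint, and we put its marked point there. Let $Z$ be the polynomial ring in $x_1^2,\dots,x_n^2$ and the even bubble generators. Then $\mathrm{Pol}_\nu\otimes\mathrm{SYM}$ is free of some finite rank $\ell$ over the domain $Z$. If $m$ is the number of matchings, (F3) gives a $Z$-linear surjection
$$(\mathrm{Pol}_\nu\otimes\mathrm{SYM})^{\oplus m}\twoheadrightarrow H(Y).\tag{12}$$
Its source is torsion-free. It is therefore enough to prove that $\operatorname{rank}_ZH(Y)\ge m\ell$.

We claim that
$$\operatorname{rank}_ZH(Y'E_jF_iY'')=\operatorname{rank}_ZH(Y'F_iE_jY'').\tag{13}$$
For $i\ne j$, the map $\sigma$ gives a $Z$-linear isomorphism.

For $i=j$, composition with the maps in (1) makes
$$A=H(Y'E_iF_iY''),\qquad B=H(Y'F_iE_iY''),\qquad V=H(Y'Y'')$$
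a triangle. By the inversion relation, $\rho_h$ is bijective for the appropriate $h$. Lemma 3.1 gives exact sequences of $\Bbbk[u]$-modules
$$0\to V[u]\to\tilde A\to A\to0,\qquad0\to M\to\tilde A\to B\to0,$$
and an isomorphism $M\cong V[u]$.

Let the square of the dot on the displayed $E_i$ act as $u^2$. All other generators of $Z$ act by endomorphisms of the triangle, so they commute with $g$ by its uniqueness. Thus both sequences and the isomorphism are $Z$-linear. All ranks are finite by (F3), and (13) follows.

By (13), we may assume that every $F$ in $Y$ stands to the left of every $E$. This does not change $m$ or $\nu$. Adjunction then identifies $H(Y)$ with $\operatorname{Hom}(E_\mu1_\lambda,E_\nu1_\lambda)$ for some $\mu$. By Lemma 7.2, this space contains $e(\nu)R_ne(\mu)\otimes\mathrm{SYM}$, which has rank $m\ell$. So (12) is an isomorphism. ∎

## 8. Proof of Theorem B

Now let $\Bbbk$ be a field and let $I$ be arbitrary. Suppose that $d_id_{ij}=d_jd_{ji}$ for positive integers $d_i$. Suppose also that the relations are homogeneous when an $i$-dot has degree $2d_i$ and an $i,j$-crossing has degree $d_id_{ij}$.

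Let $K_0$ be the split Grothendieck ring obtained from $\mathfrak U$ by adjoining degree shifts, parity shifts, direct sums and summands. It is a module over $\mathbb Z[q^{\pm1},\pi]/(\pi^2-1)$.

Let $\dot U$ be the idempotented quantum covering group over $\mathbb Q(q)[\pi]/(\pi^2-1)$. Its generators $e_i1_\lambda$ and $f_i1_\lambda$ satisfy commutator and Serre relations. The commutator relations imply that the elements $e_\nu f_{\nu'}1_\lambda$ span it. By [BE, Theorem 11.7], there is a surjection $\gamma$ from the divided-power integral form of $\dot U$ onto $K_0$, sending $e_i1_\lambda$ and $f_i1_\lambda$ to $[E_i1_\lambda]$ and $[F_i1_\lambda]$.

The integral form is a subring of $\dot U$. So it suffices to prove injectivity after extending scalars to $\mathbb Q(q)$ and setting $\pi=1$ or $\pi=-1$.

**A triangular factorization.** Fix $\lambda$, and consider only words of the form $E_\nu F_{\nu'}1_\lambda$. Put
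$$G(X,Y)=\dim_{q,\pi}\big(\operatorname{Hom}(X,Y)\otimes_{\mathrm{SYM}}\Bbbk\big).$$
For fixed $X$, this is a linear function of $[Y]\in K_0$. By Theorem A, it is the generating function of the dotted reduced matchings.

Every matching from $X$ to $Y$ factors uniquely into three parts:

1. a lower part $X\to X'$, containing all the caps and no crossings between through strings;
2. a middle part $X'\to Y'$, permuting the $E$-strings and the $F$-strings separately;
3. an upper part $Y'\to Y$, containing all the cups and no crossings between through strings.

Composing reduced diagrams for these parts gives a reduced diagram. Hence there is a matrix factorization
$$G=C^\downarrow G_0C^\uparrow.$$
The matrices $C^\downarrow$ and $C^\uparrow$ are unitriangular with respect to word length. The matrix $G_0$ preserves length and equals $G^+\otimes G^+$, where
$$G^+(\mu,\nu)=\dim_{q,\pi}e(\nu)R_ne(\mu)\qquad(\mu,\nu\in I^n).$$
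The two tensor factors agree because upward and downward dots and crossings have the same degrees and parities.

Let $z$ be a linear combination of words whose class in $K_0$ is zero. Let $z_m$ be its part of greatest length $m$. Restrict all matrices to words of length at most $m$. Since $Gz=0$ and $C^\downarrow$ is invertible, $G_0C^\uparrow z=0$. Taking the part of length $m$ gives
$$(G^+\otimes G^+)z_m=0.\tag{14}$$

**The kernel of $G^+$.** Let $\mathbf f$ be the free algebra on $I$, and let $\mathfrak r=\ker G^+\subset\mathbf f$. By the basis theorem for $R_n$, the matrix $G^+$ is that of Lusztig's form for the bicharacter $\pi^{|i||j|}q^{d_id_{ij}}$. So $\mathfrak r$ is its radical, an ideal stable under the left and right skew derivations.

This radical is generated by the quantum Serre elements. That is the quantum Gabber–Kac theorem, which follows for every Cartan superdatum from [KKO2]. Indeed, it is proved there that, for dominant $\Lambda$ and $\pi=\pm1$, the highest weight module defined by the relations $f_i^{\langle h_i,\Lambda\rangle+1}v_\Lambda=0$ is simple. An element of $\mathfrak r$ of least height outside the Serre ideal would give a nonzero singular vector in this module for $\Lambda\gg0$.

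No comparison of sign conventions is needed. The Serre elements defining $\dot U$, in the $e_i$ or in the $f_i$, lie in $\mathfrak r$ by (14). They are nonzero, and $\mathfrak r$ is one-dimensional in each degree $(d_{ij}+1)\alpha_i+\alpha_j$. So they too generate $\mathfrak r$.

**Conclusion.** By (14), $z_m\in\mathfrak r\otimes\mathbf f+\mathbf f\otimes\mathfrak r$. Hence $z_m$ is zero in $\dot U$. Then $z-z_m$ has class zero in $K_0$ and involves only shorter words. By induction on $m$, the element $z$ is zero in $\dot U$. So $\gamma$ is injective, and hence an isomorphism. ∎
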